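\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,hyperref}
\newcommand{\KN}{\mathbin{\bigcirc\mspace{-15mu}\wedge\mspace{3mu}}}
\newcommand{\Riem}{\mathrm{Riem}}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\mar}{\operatorname{mar}}
\newcommand{\av}{\operatorname{av}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\loc}{\mathrm{loc}}

\begin{document}

\title{A Sharp Lipschitz Threshold for the Commutator Form of the Einstein Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For smooth four-dimensional spacetimes, the condition $[\Riem,\star]=4\pi[T\KN g,\star]$ together with energy-momentum conservation is equivalent to General Relativity. We show that this equivalence holds for every Lipschitz metric, and more generally for every continuous metric with derivatives in $L^3$, when $T$ lies in $L^{3/2}$. We then show that the Lipschitz exponent is optimal. For each $\alpha<1$ we construct a $C^\alpha$ metric, with derivatives in $L^p$ for some $p>2$, whose Riemann tensor commutes with the Hodge dual, and which is exactly de Sitter in the past and exactly flat in the future. Below the Lipschitz threshold, therefore, Schur's lemma fails and trace-free gravity is a different theory from General Relativity, even in vacuum.
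\end{abstract}

\section{Introduction}
Whether two formulations of General Relativity (GR) agree can depend on how regular the metric is. The field equations contain two derivatives of the metric, but the Bianchi identities used to pass between formulations contain three. A formulation special to four dimensions comes from Hodge duality. Singer and Thorpe showed that a 4-manifold is Einstein exactly when its curvature operator commutes with the Hodge dual on 2-forms \cite{ST,Besse}. Hughes and Kusmartsev \cite{HK} included matter by means of the Kulkarni--Nomizu (KN) product, obtaining
\begin{equation}\label{comm}
[\Riem,\star]=4\pi[T\KN g,\star],
\end{equation}
and this idea has since been taken up in the Plebanski formalism \cite{HBK}. Equation (\ref{comm}) is pointwise equivalent to the trace-free field equations \cite{Einstein,Ellis}. If $\nabla_\mu T^{\mu\nu}=0$, the contracted Bianchi identity then gives
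\begin{equation}\label{EFE}
G_{\mu\nu}+\Lambda g_{\mu\nu}=8\pi T_{\mu\nu},\qquad \Lambda\ \text{constant}.
\end{equation}
In vacuum this last step is Schur's lemma. It has been proposed that $\Lambda$ could vary if matter fails to be conserved \cite{JPS}, but the geometric half of the argument is usually taken for granted.

Both (\ref{comm}) and (\ref{EFE}) make sense as soon as the metric is continuous and has square-integrable derivatives \cite{GT,LM}. This class includes the metrics of shock waves and impulsive gravitational waves. The covariant divergence of the Einstein tensor is in general undefined there, so the classical argument is unavailable. Piecewise smooth metrics can be treated with junction conditions \cite{Ellis}, but these say nothing about metrics that are rough on an open set. This raises the question of how much regularity the encoding (\ref{comm}) needs in order to reproduce GR.

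We answer this question exactly on the H\"older scale.

\medskip\noindent\textbf{Theorem 1.} \textit{Let $g$ be a continuous Lorentzian metric of class $W^{1,3}_\loc$ on a connected oriented 4-manifold, and let $T$ be a symmetric tensor of class $L^{3/2}_\loc$. Then (\ref{comm}) and $\nabla_\mu T^{\mu\nu}=0$ both hold if and only if (\ref{EFE}) holds for some constant $\Lambda$. In particular this is true for every locally Lipschitz metric.}

\medskip\noindent\textbf{Theorem 2.} \textit{Let $0<\alpha<1$ and $\Lambda_->\Lambda_+\ge0$. There exist $p>2$ and a Lorentzian metric $g\in C^\alpha_\loc\cap W^{1,p}_\loc$ on $\mathbb R\times\mathbb T^3$ such that}
\begin{equation}
[\Riem,\star]=0,\qquad \Ric=\Lambda g,\qquad \Lambda\in L^1_\loc .
\end{equation}
\textit{For $t<0$ the metric is smooth and of constant curvature with $\Lambda=\Lambda_-$, and for $t>1$ it is smooth and of constant curvature with $\Lambda=\Lambda_+$.}
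\medskip

The pair of statements resembles Onsager's dichotomy for the Euler equations, in which energy is conserved above a critical regularity \cite{CET} and need not be conserved below it \cite{Isett}. Here the cosmological constant plays the part of the energy. A threshold at H\"older exponent one was recently found by Qu and Zhang for uniqueness in semilinear wave equations \cite{QZ}.

The proof of Theorem 1 adapts the flux estimates of \cite{CET,DR} to Einstein's pseudotensor. The proof of Theorem 2 is a convex integration \cite{Nash,DS} with concentrated building blocks, an idea taken from \cite{BV,MS}. It relies on the classical fact that short gravitational waves act as null dust \cite{Isaacson,CB,Burnett}. In the usual high-frequency constructions the amplitudes of these waves obey transport equations (see the survey \cite{HL}). We need to switch the waves on and off freely, and we do this by trapping them in thin gravitational waveguides.

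Section 2 defines (\ref{comm}) for rough metrics. Theorem 1 is proved in section 3 and Theorem 2 in section 4.

\section{Background}
We use signature $(-,+,+,+)$ and $c=G=1$. The trace-free part of a symmetric tensor $S$ is written $S^\circ$, and $Z=\Ric^\circ$.

\subsection{Curvature of Rough Metrics}
In a chart, let $\mathcal A=C^0\cap W^{1,2}_\loc$. Let $\mathcal D$ be the space of distributions $\partial_\mu a^\mu+b$ with $a^\mu\in L^2_\loc$ and $b\in L^1_\loc$. For $f\in\mathcal A$ put
\begin{equation}
f\,(\partial_\mu a^\mu+b)=\partial_\mu(fa^\mu)-a^\mu\partial_\mu f+fb .
\end{equation}
This is the limit of the products with mollifications of $f$, so it does not depend on the choice of $a^\mu$ and $b$. It makes $\mathcal D$ a module over $\mathcal A$, and elements of $\mathcal D$ may be tested against compactly supported elements of $\mathcal A$.

We call a Lorentzian metric \textit{rough} if its components lie in $\mathcal A$. Its Christoffel symbols lie in $L^2_\loc$, so its curvature lies in $\mathcal D$ \cite{GT,LM}. The definitions give the following continuity property:
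\begin{quote}
(C) If $g_j\to g$ locally uniformly and in $W^{1,2}_\loc$, and $F$ is smooth, then $F(g_j)\Riem(g_j)\to F(g)\Riem(g)$ as distributions.
\end{quote}
The mollifications of $g$ converge in this sense. Hence the linear algebraic identities of the Riemann tensor remain true for rough metrics.

Write $\mathfrak G=\sqrt{-g}\,G$ and $\mathfrak T=\sqrt{-g}\,T$. When $g\in W^{1,3}_\loc$ and $T\in L^{3/2}_\loc$, conservation has its usual meaning,
\begin{equation}\label{cons}
\partial_\mu\mathfrak T^\mu{}_\nu=\tfrac12\,\mathfrak T^{\rho\sigma}\partial_\nu g_{\rho\sigma},
\end{equation}
the right-hand side being locally integrable.

\subsection{Duality in Four Dimensions}
The KN product of two symmetric tensors is
\begin{equation}
(A\KN B)_{\mu\nu\rho\sigma}=A_{\mu\rho}B_{\nu\sigma}+A_{\nu\sigma}B_{\mu\rho}-A_{\mu\sigma}B_{\nu\rho}-A_{\nu\rho}B_{\mu\sigma}.
\end{equation}
Consider $X=\Riem-4\pi T\KN g$ as an operator on 2-forms. Its Weyl and scalar parts commute with $\star$, and its remaining part $\frac12(Z-8\pi T^\circ)\KN g$ anticommutes with $\star$ \cite{ST,HK}. Since $\star^2=-1$,
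\begin{equation}
\star[X,\star]=(Z-8\pi T^\circ)\KN g .
\end{equation}
This identity is linear in the curvature, so it holds for rough metrics. Thus (\ref{comm}) is equivalent to $Z=8\pi T^\circ$, or to
\begin{equation}\label{TF}
G+\Lambda g=8\pi T,\qquad \Lambda=\tfrac14(R+8\pi\tr T)\in\mathcal D .
\end{equation}
What remains to be decided is whether the distribution $\Lambda$ is constant.

\section{The Commutator Condition above the Threshold}
We first isolate a form of the Bianchi identity that holds for all rough metrics. We then show when it can be converted to the covariant form. All computations take place in a chart.

\subsection{The Pseudotensor}
Einstein's first-order Lagrangian
\begin{equation}
\mathcal L(g,\partial g)=\sqrt{-g}\,g^{\mu\nu}\big(\Gamma^\rho_{\mu\sigma}\Gamma^\sigma_{\nu\rho}-\Gamma^\rho_{\mu\nu}\Gamma^\sigma_{\rho\sigma}\big)
\end{equation}
is quadratic in $\partial g$ and differs from $\sqrt{-g}R$ by a divergence \cite{LL}. Let $\Pi^\mu=\partial\mathcal L/\partial(\partial_\mu g)$, and let a dot denote contraction over the two metric indices. For smooth metrics
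\begin{equation}\label{EL}
-\mathfrak G=\frac{\partial\mathcal L}{\partial g}-\partial_\mu\Pi^\mu .
\end{equation}
It follows that the pseudotensor $t^\mu{}_\nu=\Pi^\mu\cdot\partial_\nu g-\delta^\mu_\nu\mathcal L$ satisfies
\begin{equation}\label{balance}
\partial_\mu t^\mu{}_\nu=\mathfrak G\cdot\partial_\nu g .
\end{equation}
The contracted Bianchi identity reads
\begin{equation}\label{bianchi}
\partial_\mu\mathfrak G^\mu{}_\nu=\tfrac12\,\mathfrak G\cdot\partial_\nu g .
\end{equation}
Eliminating the right-hand sides gives
\begin{equation}\label{pseudo}
\partial_\mu\big(2\mathfrak G^\mu{}_\nu-t^\mu{}_\nu\big)=0 .
\end{equation}
Under mollification $t^\mu{}_\nu$ and $\partial\mathcal L/\partial g$ converge in $L^1_\loc$, and $\Pi^\mu$ converges in $L^2_\loc$. By (C), equations (\ref{EL}) and (\ref{pseudo}) therefore hold for \textit{every} rough metric.

\subsection{Energy-Momentum Conservation}
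The other two identities require more regularity.

\medskip\noindent\textbf{Lemma 3.} \textit{If $g\in C^0\cap W^{1,3}_\loc$ and $\mathfrak G\in L^{3/2}_\loc$, then (\ref{balance}) and (\ref{bianchi}) hold.}
\medskip

By (\ref{pseudo}) it is enough to prove (\ref{balance}). Fix $\nu$ and a test function $f$, and take all norms on a compact neighborhood of its support. Let a subscript $\tau$ denote translation by $\tau$ along $x^\nu$. Put $\delta g=g_\tau-g$ and $j=(g,\partial g)$. For small $\tau$ the segments joining $g$ to $g_\tau$ stay in a compact set of Lorentzian matrices. The trapezoidal rule along these segments gives
\begin{equation}\label{trap}
\mathcal L_\tau-\mathcal L=\tfrac12\big(D\mathcal L(j)+D\mathcal L(j_\tau)\big)(j_\tau-j)+\mathcal E_\tau ,
\end{equation}
where $\mathcal E_\tau$ is bounded by the third derivative along the segment. As $\mathcal L$ is quadratic in $\partial g$,
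\begin{equation}
|\mathcal E_\tau|\le C|\delta g|\Big(|\partial\,\delta g|^2+\|\delta g\|_\infty\big(|\partial g|+|\partial g_\tau|\big)^2\Big).
\end{equation}
As $\tau\to0$ we have $\delta g/\tau\to\partial_\nu g$ and $\partial\,\delta g\to0$ in $L^3$, while $\|\delta g\|_\infty\to0$. H\"older's inequality then gives $\mathcal E_\tau/\tau\to0$ in $L^1$.

Testing (\ref{EL}) against $f\,\delta g$ yields
\begin{equation}
\int f\,D\mathcal L(j)(j_\tau-j)=-\int\big(f\,\mathfrak G+\Pi^\mu\partial_\mu f\big)\cdot\delta g .
\end{equation}
The same formula holds for $D\mathcal L(j_\tau)$, with $\mathfrak G_\tau$ and $\Pi^\mu_\tau$ on the right. Now multiply (\ref{trap}) by $f/\tau$, integrate, and let $\tau\to0$. Translations are continuous in $L^{3/2}$, so
\begin{equation}
-\int\mathcal L\,\partial_\nu f=-\int\big(f\,\mathfrak G+\Pi^\mu\partial_\mu f\big)\cdot\partial_\nu g .
\end{equation}
This is the weak form of (\ref{balance}), and the lemma follows.

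\subsection{Recovering the Field Equations}
We can now prove Theorem 1. Suppose first that (\ref{EFE}) holds. Then (\ref{comm}) holds by section 2.2. Also $\mathfrak G\in L^{3/2}_\loc$, so Lemma 3 applies. A constant multiple of the metric satisfies (\ref{cons}) by the chain rule, and hence so does $T$.

Conversely, assume (\ref{comm}) and (\ref{cons}), and put $\hat\Lambda=\sqrt{-g}\,\Lambda$. Lemma 3 cannot be used yet, because $\hat\Lambda$ is only known to be a distribution. However, substituting (\ref{TF}) into (\ref{pseudo}) gives
\begin{equation}
2\,\partial_\nu\hat\Lambda=\partial_\mu F^\mu{}_\nu,\qquad F^\mu{}_\nu=16\pi\mathfrak T^\mu{}_\nu-t^\mu{}_\nu\in L^{3/2}_\loc .
\end{equation}
The Euclidean coordinate Laplacian of $2\hat\Lambda$ is therefore $\sum_\nu\partial_\nu\partial_\mu F^\mu{}_\nu$. Locally, $\hat\Lambda$ is thus a harmonic function plus double Riesz transforms of a cutoff of $F$. Riesz transforms are bounded on $L^{3/2}$ \cite{Stein}, so $\hat\Lambda$ and $\mathfrak G$ lie in $L^{3/2}_\loc$.

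Lemma 3 now gives (\ref{bianchi}). Subtracting $8\pi$ times (\ref{cons}) leaves
\begin{equation}
\partial_\nu\hat\Lambda=\tfrac12\hat\Lambda\,g^{\rho\sigma}\partial_\nu g_{\rho\sigma}=\hat\Lambda\,\partial_\nu\ln\sqrt{-g}.
\end{equation}
In particular $\hat\Lambda\in W^{1,1}_\loc\cap L^{3/2}_\loc$. The product rule therefore applies to $\hat\Lambda/\sqrt{-g}$, and it gives $\partial_\nu\Lambda=0$. This proves Theorem 1.

\section{Example: Decay of the Cosmological Constant in Vacuum}
We turn to Theorem 2. On $\mathbb R\times\mathbb T^3$, with $\mathbb T^3=\mathbb R^3/\mathbb Z^3$, take the Friedmann metric
\begin{equation}
g_0=-dt^2+A(t)^2\,d\mathbf x^2,\qquad \mathcal H=\dot A/A .
\end{equation}
We choose $\mathcal H$ smooth, equal to $\sqrt{\Lambda_-/3}$ for $t\le0$ and to $\sqrt{\Lambda_+/3}$ for $t\ge1$, with $\dot{\mathcal H}<0$ in between. Then
\begin{equation}
\Ric(g_0)=\varrho_0\,dt\otimes dt+(\dot{\mathcal H}+3\mathcal H^2)g_0,\qquad \varrho_0=-2\dot{\mathcal H}.
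\end{equation}
The commutator is nonzero exactly on $U=(0,1)\times\mathbb T^3$, where $\varrho_0>0$. We will cancel it by adding gravitational waves on ever finer scales inside $U$.

Norms and integrals refer to the Euclidean coordinates, and $\av_Q$ is the average over a set $Q$. Fix $\delta_0>0$ so small that every symmetric matrix within $2\delta_0$ of some $g_0(t)$, $0\le t\le1$, is Lorentzian with $dt$ and $\partial_t$ timelike. Matrices within $\delta_0$ are called \textit{admissible}. Constants $C,c>0$ and the constants in $O(\cdot)$ depend only on $g_0$ and $\alpha$.

\subsection{The Null Dust Cone}
Since waves act as null dust, we keep the Ricci tensor in the convex cone
\begin{equation}
\mathcal C_g=\Big\{\sum_j k_j\otimes k_j+fg\ :\ k_j\ \text{null covectors},\ f\in\mathbb R\Big\}.
\end{equation}
Trace-free symmetric tensors form a nine-dimensional space, so by Carath\'eodory's theorem nine covectors always suffice. For any such representation of $S\in\mathcal C_g$,
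\begin{equation}\label{cara}
\sum_j|k_j|^2\le C\sum_jk_j(\partial_t)^2=C\,S^\circ(\partial_t,\partial_t)\le C|S^\circ| .
\end{equation}
In particular the cone is closed. Given $\mathbf k\in\mathbb R^3$, let $k_g$ be the $g$-null covector with spatial part $\mathbf k$ and the larger of the two possible time components. It is smooth in $g$ and positively homogeneous in $\mathbf k$. Every null covector has this form up to sign.

If $w$ is a unit timelike covector, then $w\otimes w$ is an interior point of $\mathcal C_g$. Indeed, the average of $(w+n)\otimes(w+n)$ over unit covectors $n\perp w$ is $\frac43w\otimes w+\frac13g$. A linear functional that is nonnegative on $\mathcal C_g$ and zero on $w\otimes w$ must therefore vanish on $g$ and on all null squares, and these span the symmetric tensors.

We measure depth in the cone by the \textit{margin}
\begin{equation}
\mar_g(S)=\sup\{\tau\in\mathbb R: S-\tau\,dt\otimes dt\in\mathcal C_g\}.
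\end{equation}
It is positively homogeneous, and unchanged when a multiple of $g$ is added to $S$. Moreover,
\begin{equation}\label{mar}
\begin{gathered}
\mar_g(S+S')\ge\mar_g(S)+\mar_g(S'),\qquad |\mar_g(S)|\le C|S|,\\
|\mar_g(S)-\mar_{g'}(S)|\le C|S|\,|g-g'| .
\end{gathered}
\end{equation}
The first property is convexity. The second holds because $dt\otimes dt$ is an interior point and $S^\circ(\partial_t,\partial_t)\ge0$ on the cone. For the third, use a linear map within $C|g-g'|$ of the identity that carries $g$ to $g'$, and hence $\mathcal C_g$ to $\mathcal C_{g'}$.

\subsection{Removal of One Null Dust}
The main step removes a null dust from the Ricci tensor. The error may be large pointwise, but it is small on average and lies almost in the cone.

\medskip\noindent\textbf{Proposition 4.} \textit{There is $J\ge1$ such that the following holds for all small $\varepsilon>0$. Let $Q\subset U$ be a closed cube of side at least $\varepsilon$. Let $g$ be smooth and admissible on $Q$ with $\|g\|_{C^3(Q)}\le1/\varepsilon$, and let $\mathbf k\in\mathbb R^3$ satisfy $\varrho:=|\mathbf k|^2\le1/\varepsilon$. Then there is a smooth symmetric tensor $\gamma$, supported in the interior of $Q$, such that}
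\begin{equation}
\Delta=\Ric(g+\gamma)-\Ric(g)+k_g\otimes k_g
\end{equation}
\textit{satisfies $\mar_{g+\gamma}(\Delta)\ge-C\varepsilon$ on $Q$ and $\av_Q|\Delta|\le C\varepsilon$, while}
\begin{equation}\label{gamma}
\|\gamma\|_{C^\alpha}\le\varepsilon,\qquad \av_Q|\partial\gamma|^2\le C(\varrho+\varepsilon),\qquad \|\gamma\|_{C^3}\le\varepsilon^{-J}.
\end{equation}

We may assume $\mathbf k\neq0$. The proof has five steps.

\paragraph{Localization.} Divide $Q$ into equal cubes of side $\ell\in[\varepsilon^{10}/2,\varepsilon^{10}]$. We treat each separately, so let $q$ be one of them and $x_0$ its center. Choose cutoffs $\zeta_0,\zeta_1,\zeta$ with values in $[0,1]$ and supports in the interior of $q$, such that:
\begin{itemize}
\item $\zeta_0=1$ near the support of $\zeta_1$, and $\zeta_1=1$ near the support of $\zeta$;
\item $\zeta=1$ outside a boundary layer of thickness $\varepsilon^2\ell$;
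\item their $j$th derivatives are bounded by $C_j(\varepsilon^2\ell)^{-j}$.
\end{itemize}
Let $P$ be the second-order Taylor polynomial of $g$ at $x_0$, and put $\gamma_0=\zeta_0(P-g)$ and $\tilde g=g+\gamma_0$. Then $|\partial^j\gamma_0|\le C\varepsilon^{-1-2j}\ell^{3-j}$ for $j\le3$, so
\begin{equation}\label{taylor}
\|\gamma_0\|_{C^2}\le C\varepsilon^5,\qquad \|\gamma_0\|_{C^3}\le C\varepsilon^{-7},\qquad \Ric(\tilde g)-\Ric(g)=O(\varepsilon^3).
\end{equation}
The rest of the perturbation will be supported in the support of $\zeta_1$. There $\tilde g=P$, so all derivatives of the background are under control. Below, $\nabla$, $\Box$, traces and $\langle\cdot,\cdot\rangle$ refer to $P$.

\paragraph{Phases.} At $x_0$ choose a unit covector $z_0$ orthogonal to $k_g$ and $dt$. We solve
\begin{equation}\label{eikonal}
\langle du,du\rangle=0,\qquad \langle du,d\phi\rangle=0
\end{equation}
by characteristics. The data on the time slice through $x_0$ are those of the linear functions with differentials $k_g(x_0)/|\mathbf k|$ and $z_0$. In the variables $(x-x_0)/\ell$, the nonconstant coefficients of $P$ are $O(\varepsilon^9)$. The solutions depend smoothly on these coefficients, and are linear when they vanish. Hence $u$ and $\phi$ exist on $q$, their $j$th derivatives are bounded by $C_j\ell^{1-j}$ for $j\geq1$, and
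\begin{equation}\label{dust}
k_g\otimes k_g=\varrho\,du\otimes du+O(\varepsilon^8),\qquad d\phi=z_0+O(\varepsilon^9).
\end{equation}
Write $d\phi=\beta z$ with $z$ a unit covector and $\beta>0$. Let $w$ be, up to sign, the normalized projection of $dt$ orthogonal to $z$. Complete these to an orthonormal coframe $(w,n,z,y)$ in which
\begin{equation}
du=\kappa(w+n),\qquad c\le\kappa,\beta\le C .
\end{equation}
The $j$th derivatives of the coframe and of $\kappa,\beta$ are bounded by $C_j\ell^{-j}$. Since $w$ is close to a multiple of $dt$, we have $\mar_P(w\otimes w)\ge c$.

\paragraph{The waveguide.} Put $r=\varepsilon^{60}$ and $d=r^{3/2}$. Fix even, nonnegative, smooth functions $m_0$ and $\chi_0$. The first is supported in $(-1,1)$, equals $1$ on $[-\frac14,\frac14]$ and has integral one. The second is supported in $(-\frac14,\frac14)$ and equals $1$ near $0$. Define 1-periodic functions by setting, for $|s|\le\frac12$,
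\begin{equation}
m(s)=r^{-1}m_0(s/r),\qquad \chi(s)=c_r\,d^{-1/2}\exp(-s^2/2d^2)\,\chi_0(s/r).
\end{equation}
The constant $c_r\in[c,C]$ is chosen so that $\chi^2$, like $m$, has mean one. Since $m=1/r$ on the support of $\chi$,
\begin{equation}\label{dominate}
\chi\le Cr^{1/4}m=C\varepsilon^{15}m .
\end{equation}
Define $K>0$ by $\varepsilon K^2(r^{-1}-1)=d^{-4}$. Let $\Phi$ and $\Psi$ be the even periodic functions with
\begin{equation}
\Phi''=m-1,\qquad \Phi(0)=-\frac1{2\varepsilon K^2d^2},\qquad \Psi''=\chi^2-1,\qquad\Psi(0)=0 .
\end{equation}
On $|s|\le r/4$ we then have $2\varepsilon K^2\Phi=s^2/d^4-1/d^2$. This is the potential for which the Gaussian in $\chi$ is an exact zero mode. Only the cutoff $\chi_0$ produces an error, so
\begin{equation}\label{mode}
|\chi''-2\varepsilon K^2\Phi\chi|\le r^{-C}\exp(-c/r).
\end{equation}

Let $\omega$ be a large frequency, and set
\begin{equation}
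\lambda=K\omega^2,\qquad s=\omega\phi,\qquad\theta=\lambda u,\qquad b=2\sqrt\varrho\,\zeta\chi(s),\qquad a=b/\kappa .
\end{equation}
Let $B$ be the skew map $B\xi=\langle n,\xi\rangle z-\langle z,\xi\rangle n$, and let $E=z\otimes y+y\otimes z$. The perturbation is $\gamma=\gamma_0+\gamma_1$, where $\gamma_1=\omega^{-2}H+h+h'$ and
\begin{align}
H&=-\varepsilon\zeta_1\beta^2\kappa^{-2}\Phi(s)\,(2w\otimes w+P)-2\varrho\zeta^2\beta^{-2}\Psi(s)\,du\otimes du,\\
h&=y\otimes B\nabla\psi+B\nabla\psi\otimes y,\qquad \psi=\lambda^{-2}a\sin\theta,\\
h'&=\tfrac3{16}\lambda^{-2}b^2\cos2\theta\,(z\otimes z+y\otimes y).
\end{align}
The tensor $H$ gathers the null dust, together with a little timelike dust, into thin sheets. The tensor $h$ is a gravitational wave trapped in these sheets. The tensor $h'$ cancels the second harmonic generated by the wave.

\paragraph{The Ricci tensor.} We write $O_*(\omega^j)$ for a quantity bounded by $\varepsilon^{-C}\omega^j$. All coefficients and profiles above, and their derivatives of any fixed order, are $O_*(1)$. Hence
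\begin{equation}\label{leading}
\begin{aligned}
\gamma_1&=\omega^{-2}H+\lambda^{-1}b\cos\theta\,E+O_*(\omega^{-3}),\\
\nabla\gamma_1&=-b\sin\theta\,du\otimes E+O_*(\omega^{-1}),\\
\nabla^2\gamma_1&=-\lambda b\cos\theta\,du\otimes du\otimes E+O_*(\omega).
\end{aligned}
\end{equation}
The standard expansion of the Ricci tensor is
\begin{equation}
\Ric(P+\gamma_1)-\Ric(P)=L\gamma_1+\mathcal Q+O\big(|\gamma_1|^2|\nabla^2\gamma_1|+|\gamma_1||\nabla\gamma_1|^2\big).
\end{equation}
The last term is $O_*(\omega^{-2})$. The term $\mathcal Q$ is a sum of contractions of $\gamma_1\otimes\nabla^2\gamma_1$ and $\nabla\gamma_1\otimes\nabla\gamma_1$. The linear part is
\begin{equation}
2(LS)_{\mu\nu}=-\Box S_{\mu\nu}+\nabla^\rho\nabla_\mu S_{\rho\nu}+\nabla^\rho\nabla_\nu S_{\rho\mu}-\nabla_\mu\nabla_\nu\tr S ,
\end{equation}
and its symbol is
\begin{equation}\label{symbol}
2\sigma_\xi(S)=-\langle\xi,\xi\rangle S+\xi\otimes S\xi+S\xi\otimes\xi-(\tr S)\,\xi\otimes\xi .
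\end{equation}
Using (\ref{symbol}) with $\xi=d\phi$ for $H$, and with $\xi=du$ for $h'$, we find up to $O_*(\omega^{-1})$ that
\begin{align}
L(\omega^{-2}H)&=\varepsilon\zeta_1\beta^4\kappa^{-2}(m-1)\big(w\otimes w+\tfrac12P\big)+\varrho\zeta^2(\chi^2-1)\,du\otimes du,\label{LH}\\
Lh'&=\tfrac34b^2\cos2\theta\,du\otimes du .\label{Lhp}
\end{align}

Next consider $h$. It is trace-free. Because $B$ is skew, its divergence equals $B\nabla\langle y,\nabla\psi\rangle$ plus terms linear in $\nabla\psi$. Consequently
\begin{equation}
2Lh=-y\otimes B\nabla\Box\psi-B\nabla\Box\psi\otimes y+\mathcal R ,
\end{equation}
where $\mathcal R$ is a sum of terms of three kinds:
\begin{itemize}
\item $\nabla^2\langle y,\nabla\psi\rangle$, with bounded coefficients;
\item $\nabla^2\psi$, with coefficients $O(\ell^{-1})$;
\item $\nabla\psi$, with coefficients $O_*(1)$.
\end{itemize}
Let $D$ denote the gradient at fixed $s$. From (\ref{eikonal}) and the orthogonality of $y$ to $du$ and $d\phi$, we obtain $\nabla\psi=O_*(\omega^{-2})$ and
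\begin{equation}
\begin{aligned}
\langle y,\nabla\psi\rangle&=\lambda^{-2}\langle y,Da\rangle\sin\theta,\\
\nabla^2\psi&=-a\sin\theta\,du\otimes du+O_*(\omega^{-1}),\\
\nabla\Box\psi&=\Big[K^{-1}\beta^2\partial_s^2a\cos\theta-\big(2\langle du,Da\rangle+a\Box u\big)\sin\theta\Big]du+O_*(\omega^{-1}).
\end{aligned}
\end{equation}
Since $B\,du=\kappa z$, this gives
\begin{equation}\label{Lh}
Lh=-\frac{\beta^2}{2K}\,\partial_s^2b\,\cos\theta\,E+Y\sin\theta+O_*(\omega^{-1}).
\end{equation}
The tensor $Y$ contains the error made by ignoring the transport equation. It involves no $s$-derivative of $a$, so by (\ref{dominate})
\begin{equation}\label{Y}
|Y|\le C\big(|Da|+\ell^{-1}|a|\big)\le C\varepsilon^{-13}\zeta_1\chi\le C\varepsilon^2\zeta_1m .
\end{equation}

By (\ref{leading}), only two parts of $\mathcal Q$ exceed $O_*(\omega^{-1})$. The first couples $H$ to the wave. It equals $-\lambda b\cos\theta$ times the first variation of $\sigma_{du}(E)$ under the change of metric $\omega^{-2}H$. This change leaves $E\,du=0$ and $\tr E=0$ intact. It alters $\langle du,du\rangle$ by $2\omega^{-2}\varepsilon\zeta_1\beta^2\Phi$. As $\zeta_1=1$ on the support of $b$, the coupling is
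\begin{equation}\label{lens}
\varepsilon K\beta^2\Phi\,b\cos\theta\,E .
\end{equation}
The second part is the self-interaction of the wave. It is a universal algebraic expression, so it can be read off from a plane wave $-2\,du\,dv+M_{ij}(u)\,dx^idx^j$. The only Ricci component of such a wave is
\begin{equation}
R_{uu}=-\tfrac12\tr(M^{-1}M'')+\tfrac14\tr(M^{-1}M'M^{-1}M').
\end{equation}
For $M=1+f(u)E$ the quadratic part is $ff''+\frac12f'^2$. Taking $f=\lambda^{-1}b\cos\theta$ with $b$ frozen, the self-interaction is
\begin{equation}\label{self}
b^2\big(\tfrac12\sin^2\theta-\cos^2\theta\big)du\otimes du=-\big(\varrho\zeta^2\chi^2+\tfrac34b^2\cos2\theta\big)du\otimes du .
\end{equation}

We now add these contributions. The first term of (\ref{Lh}) and the term (\ref{lens}) combine into a multiple of $\chi''-2\varepsilon K^2\Phi\chi$, which contributes $O(\varepsilon)$ by (\ref{mode}). The terms in $du\otimes du$ from (\ref{LH}), (\ref{Lhp}) and (\ref{self}) sum to $-\varrho\zeta^2du\otimes du$. Together with (\ref{taylor}) and (\ref{dust}), this gives
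\begin{equation}\label{Delta}
\Delta=(1-\zeta^2)\,k_g\otimes k_g+\Big[\varepsilon\zeta_1\beta^4\kappa^{-2}m\big(w\otimes w+\tfrac12P\big)+Y\sin\theta\Big]+O(\varepsilon)+O_*(\omega^{-1}).
\end{equation}

\paragraph{Estimates.} We have $\|\gamma_1\|_{C^j}=O_*(\omega^{2j-2})$ for $j\le3$. By interpolation, $\|\gamma_1\|_{C^\alpha}=O_*(\omega^{2\alpha-2})$. Since $\alpha<1$, we can choose $\omega\ge1/\ell$ to be a fixed power of $1/\varepsilon$ so large that this norm, and every $O_*$ remainder with a negative power of $\omega$, is at most $\varepsilon^3$. With (\ref{taylor}), this gives the first and last bounds in (\ref{gamma}). These bounds persist when the cubes $q$ are put together, since the supports are disjoint.

The first term of (\ref{Delta}) lies in $\mathcal C_g$ and has size at most $C/\varepsilon$, while $|\gamma|\le C\varepsilon^3$. By (\ref{mar}), its margin for $g+\gamma$ is at least $-C\varepsilon$. By (\ref{Y}), the bracket has margin at least
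\begin{equation}
(c\varepsilon-C\varepsilon^2)\,\zeta_1m\ge0
\end{equation}
for the metric $P$. Passing to $P+\gamma_1$ changes this by $O_*(\omega^{-2})$. Hence $\mar_{g+\gamma}(\Delta)\ge-C\varepsilon$.

Finally, some coordinate derivative of $\phi$ has fixed sign and modulus in $[c,C]$ on $q$. Integrating first along that coordinate, and using $\omega\ell\ge1$, gives $\av_qm\le C$ and $\av_q\chi^2\le C$. Also $\av_q(1-\zeta^2)\le C\varepsilon^2$. Therefore (\ref{Delta}) gives $\av_q|\Delta|\le C\varepsilon$, and (\ref{taylor}) and (\ref{leading}) give $\av_q|\partial\gamma|^2\le C(\varrho+\varepsilon)$. This proves Proposition 4.

\subsection{Removal of the Trace-Free Ricci Tensor}
Say that a smooth metric $g$ on $\mathbb R\times\mathbb T^3$ is \textit{at level $N$} if
\begin{enumerate}
\item[(a)] $g=g_0$ wherever $\varrho_0\le2/N$;
\item[(b)] $\mar_g(\Ric(g))\ge1/N$ wherever $\varrho_0\ge1/N$;
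\item[(c)] $\|g\|_{C^3(U)}\le N$.
\end{enumerate}
The metric $g_0$ is at level $N$ for every large $N$. Put $J_*=7(3J)^9$.

\medskip\noindent\textbf{Proposition 5.} \textit{If $N$ is large, $g$ is at level $N$ and $|g-g_0|\le\delta_0/2$, then there is a metric $g'$ at level $N^{J_*}$ such that, with norms taken on $U$,}
\begin{gather}
\|g'-g\|_{C^\alpha}\le1/N,\qquad \|Z(g')\|_{L^1}+\|R(g')-R(g)\|_{L^1}\le C/N,\label{stage1}\\
\|\partial(g'-g)\|_{L^2}^2\le C\big(\|Z(g)\|_{L^1}+1/N\big).\label{stage2}
\end{gather}

To prove this, divide $\overline U$ into cubes of side $1/\lceil N^6\rceil$, and select those that meet $\{\varrho_0>2/N\}$. Since $\varrho_0$ is Lipschitz, the selected cubes lie in $\{\varrho_0>1/N\}$. Outside them we put $g'=g=g_0$. There $|Z|\le C/N$, and the margin is at least $\varrho_0$.

Let $Q$ be a selected cube. By (c), $|\Ric(g)|\le CN^2$ and $|\partial\Ric(g)|\le CN^3$. At the center of $Q$, the tensor $\Ric(g)-N^{-1}dt\otimes dt$ lies in $\mathcal C_g$ by (b). We thus obtain constant vectors $\mathbf k_1,\dots,\mathbf k_9$ and a number $f=O(N^2)$ such that, throughout $Q$,
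\begin{equation}\label{decomp}
\Ric(g)=N^{-1}dt\otimes dt+\sum_{j=1}^9k_{j,g}\otimes k_{j,g}+fg+O(N^{-3}).
\end{equation}
By (\ref{cara}), throughout $Q$,
\begin{equation}\label{ksize}
\sum_j|\mathbf k_j|^2\le C\big(|Z(g)|+1/N\big)\le CN^2 .
\end{equation}

Apply Proposition 4 to $\mathbf k_1,\dots,\mathbf k_9$ in turn, each time starting from the metric just produced. Use the parameters $\varepsilon_1=N^{-7}$ and $\varepsilon_{j+1}=\varepsilon_j^{3J}$. After step $j$ the $C^3$ norm of the metric is at most $2\varepsilon_j^{-J}\le1/\varepsilon_{j+1}$, so the hypotheses hold at the next step. Let $g'$ be the final metric and $\Delta_j$ the errors. Since $\|g'-g\|_{C^\alpha}\le CN^{-7}$, equation (\ref{decomp}) becomes
\begin{equation}\label{new}
\Ric(g')=N^{-1}dt\otimes dt+fg'+\sum_{j=1}^9\Delta_j+O(N^{-3}).
\end{equation}
We have $|\Delta_j|\le C\varepsilon_j^{-2J}$, and the steps after the $j$th move the metric by at most $2\varepsilon_{j+1}$. Hence (\ref{mar}) gives $\mar_{g'}(\Delta_j)\ge-C\varepsilon_j$. It follows that $\mar_{g'}(\Ric(g'))\ge1/(2N)$ on $Q$.

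Thus $g'$ satisfies (a), (b) and (c) at level $1/\varepsilon_{10}=N^{J_*}$. The trace-free part of (\ref{new}) gives $\av_Q|Z(g')|\le C/N$. Comparing the traces of (\ref{decomp}) and (\ref{new}) gives $\av_Q|R(g')-R(g)|\le C/N$. Summing over the cubes proves (\ref{stage1}). Estimate (\ref{stage2}) follows from (\ref{gamma}) and (\ref{ksize}), which completes the proof of the proposition.

It remains to iterate. Start from $g_0$, put $N_{i+1}=N_i^{J_*}$, and take $N_0$ large enough that $\sum_i1/N_i\le\delta_0/2$. Proposition 5 produces metrics $g_i$ at level $N_i$, and these converge in $C^\alpha$ to a Lorentzian metric $g$. For $i\ge1$,
\begin{equation}
\|\partial(g_{i+1}-g_i)\|_{L^2}^2\le C/N_{i-1},\qquad \|\partial(g_{i+1}-g_i)\|_{L^\infty}\le2N_{i+1}.
\end{equation}
Hence for $p>2$,
\begin{equation}
\|\partial(g_{i+1}-g_i)\|_{L^p}^p\le C\,2^{p-2}N_{i-1}^{\,J_*^2(p-2)-1}.
\end{equation}
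The sequence therefore converges in $W^{1,p}$ whenever $2<p<2+J_*^{-2}$.

Every $g_i$ is smooth and equals $g_0$ outside $U$, where $Z(g_0)=0$. By (\ref{stage1}), $Z(g_i)\to0$ in $L^1$, and $R(g_i)$ converges in $L^1_\loc$. Property (C) now gives, on all of $\mathbb R\times\mathbb T^3$,
\begin{equation}
Z(g)=0,\qquad \Lambda=\tfrac14R(g)\in L^1_\loc .
\end{equation}
By section 2.2 this means $[\Riem,\star]=0$. Finally, $g=g_0$ for $t<0$ and for $t>1$, where $g_0$ has constant curvature with $\Lambda=\Lambda_-$ and $\Lambda=\Lambda_+$ respectively. This proves Theorem 2.

\section{Conclusions}
The commutator encoding of the field equations has an algebraic part and a differential part. The algebraic part identifies (\ref{comm}) with the trace-free equations, and it holds for every rough metric. The differential part makes $\Lambda$ constant, and it has a threshold. For metrics of class $C^{0,\alpha}\cap W^{1,2}$ and sources in $L^{3/2}$, the implication
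\begin{equation}
[\Riem,\star]=4\pi[T\KN g,\star],\quad\nabla_\mu T^{\mu\nu}=0\quad\Longrightarrow\quad\Lambda\ \text{is constant}
\end{equation}
is true for $\alpha=1$, and is false for every $\alpha<1$ already when $T=0$.

In the counterexamples the pseudotensor law (\ref{pseudo}) remains valid. It is the covariant identity (\ref{bianchi}) that fails, since $\nabla^\mu G_{\mu\nu}=-\partial_\nu\Lambda\ne0$. The cosmological term exchanges energy with gravitational waves of arbitrarily short wavelength, and no matter is involved. This distinguishes the mechanism from that of \cite{JPS}.

Two questions remain open. On the Sobolev scale, our results place the critical exponent for Schur's lemma in the interval $(2,3]$ but do not determine it. The exponent $p$ obtained in section 4 is very close to $2$. Also, Theorem 1 requires $T$ to be a function. It would be interesting to extend it to conserved sources that include surface layers, without assuming that the metric is piecewise smooth.

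\end{document}
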